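# A counterexample to Huckleberry's conjecture on proper $\mathbb R$-actions on bounded domains of holomorphy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huckleberry conjectured that if $\mathbb R$ acts properly by biholomorphisms on a contractible bounded domain of holomorphy $D\subset\mathbb C^n$, then $D/\mathbb Z$ is Stein. Miebach and Oeljeklaus proved this for $n=2$. We show that it is false for every $n\ge3$. Our examples are hyperconvex and complete hyperbolic, and they carry no nonconstant $\mathbb R$-invariant holomorphic function. In the positive direction, $D/\mathbb Z^{n-1}$ is Stein for every proper $\mathbb R^{n-1}$-action on any bounded domain of holomorphy in $\mathbb C^n$. In particular, the theorem of Miebach and Oeljeklaus gives a Stein quotient without any topological hypothesis.

## 1. Introduction

All actions are continuous actions by biholomorphisms. The following conjecture is recorded in [MO].

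**Conjecture (Huckleberry).** *If $\mathbb R$ acts properly on a contractible bounded domain of holomorphy $D\subset\mathbb C^n$, then $D/\mathbb Z$ is Stein.*

### Previous results

Quotients by discrete cyclic groups are Stein for the ball (de Fabritiis–Iannuzzi [FI]), for bounded homogeneous domains (Miebach [Mi]), and for crown domains (Vitali [Vi]). Chen [Ch] gave sufficient conditions in terms of Poincaré series and limit sets.

Miebach and Oeljeklaus [MO] proved the conjecture for $n=2$, assuming only that $D$ is simply connected. Iannuzzi and Trapani [IT] then classified the taut Stein surfaces with a proper $\mathbb R$-action. Recently Ganguly [Ga] gave sufficient conditions for the complexification of a proper $\mathbb R^{n-1}$-action on a Stein $n$-manifold to be free and proper.

The non-Stein quotients constructed in [MO] come from manifolds that are not simply connected. To my knowledge, the conjecture has remained open in every dimension $n\ge3$.

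### New results

Call a domain *finitely compact* if the closed balls of its Carathéodory distance $c$ are compact. Such a domain is complete hyperbolic and taut. It is also hyperconvex, since $\tanh c(x_0,\cdot)-1$ is a continuous negative plurisubharmonic exhaustion. Let $\mathbb B^n$ be the unit ball.

**Theorem A.** *Let $n\ge3$ and $0<\varrho<1$. There is a domain of holomorphy $D$, with $\varrho\mathbb B^n\subset D\subset\mathbb B^n$, and a proper $\mathbb R$-action on $D$ such that:*

1. *$D$ is homeomorphic to $\mathbb R^{2n}$ and finitely compact;*
2. *every $\mathbb R$-invariant holomorphic function on $D$ is constant;*
3. *$D/\Gamma$ is not Stein for any lattice $\Gamma\subset\mathbb R$.*

Thus the conjecture fails even for taut or hyperconvex domains.

**Theorem B.** *Let $n\ge2$, and let $\mathbb R^{n-1}$ act properly on a bounded domain of holomorphy $D\subset\mathbb C^n$. Then $D$ is equivariantly biholomorphic to a domain in $\mathbb C^{n-1}\times S$, where $S$ is a noncompact Riemann surface and $\mathbb R^{n-1}$ acts by translations. The quotient $D/\mathbb Z^{n-1}$ is Stein. If $D$ is simply connected, this quotient is biholomorphic to a domain of holomorphy in $\mathbb C^n$.*

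The main theorem of [MO] is the case where $n=2$ and $D$ is simply connected.

**Corollary C.** *Let $1\le k<n$. The assertion that $D/\mathbb Z^k$ is Stein for every proper $\mathbb R^k$-action on every contractible bounded domain of holomorphy $D\subset\mathbb C^n$ holds if and only if $k=n-1$.*

Theorem A is the main contribution. Theorem B uses the properness of the complexified action, for which I claim no novelty: it is treated in [MO] and, by the Fourier method used below, in [Ga]. I include a proof for completeness. The additional step is to exclude a compact orbit space.

### Idea of the construction

We form an increasing union of invariant half-plane bundles over balls. The base balls are embedded in one another by Wold's non-Runge maps [Wo], and this destroys all invariant functions in the limit. This part follows the work of Fornæss [Fo] and of Boc Thaler and Forstnerič [BF] on the union problem.

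The main difficulty is to realize the union as a bounded domain. For this we embed each new bundle *back into* a slight enlargement of the previous one. This second embedding is not equivariant, but it almost inverts the first on a large compact set. It comes from approximating a translation by a screw motion of large radius. The scheme is in the spirit of the conjugation method of Anosov and Katok [AK].

## 2. Tools and model domains

In Sections 2–5 we put $m=n-1\ge2$. We write $B(r)\subset\mathbb C^m$ for the open ball of radius $r$ about $0$, and $\widehat L$ for the polynomial hull of $L$. Let
$$Z=\mathbb C^*\times\mathbb C^{m-1},$$
with coordinates $(w,z)$. An open set $\Omega\subset X$ is *Runge in $X$* if $\mathcal O(X)$ is dense in $\mathcal O(\Omega)$. We abbreviate plurisubharmonic to psh.

We use the following published results.

**(W)** [Wo, Theorem 1]. There is an injective holomorphic map $\mathbb C^2\to\mathbb C^*\times\mathbb C$ whose image is Runge in $\mathbb C^*\times\mathbb C$ but not in $\mathbb C^2$. Its product with the identity is an injective holomorphic map $\psi_0:\mathbb C^m\to Z$ whose image is Runge in $Z$ but not in $\mathbb C^m$.

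**(AL)** [AL]. An injective holomorphic map $\mathbb C^m\to\mathbb C^m$ with Runge image is a locally uniform limit of automorphisms of $\mathbb C^m$.

**(H)** [Hö, Theorems 4.3.3 and 5.1.6]. If $\Omega\subset Z$ is pseudoconvex and Runge in $Z$, then compact $\mathcal O(\Omega)$-convex sets are $\mathcal O(Z)$-convex. Given a compact $\mathcal O(Z)$-convex set and an open neighborhood of it, there is a smooth psh exhaustion of $Z$ that is negative on the compact set and positive outside the neighborhood.

**(Br)** [Bre], see also [Si]. A continuous psh function on a ball is, on each compact subset, a uniform limit of functions $\max_{1\le l\le N}c_l\log|h_l|$, where $c_l>0$ and the $h_l$ are holomorphic on the ball.

A *model* is a domain
$$T(r,\varphi)=\{(\tau,y)\in\mathbb C\times\mathbb C^m:\ |y|<r,\ \operatorname{Im}\tau>\varphi(y)\},$$
where $\varphi$ is real valued, continuous and psh near $\overline B(r)$. Every model is pseudoconvex and homeomorphic to $\mathbb R^{2n}$. The group $\mathbb R$ acts properly on it by $t\cdot(\tau,y)=(\tau+t,y)$.

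A *shrinking* of $T(r,\varphi)$ is a model $T(r-\delta,\varphi+\delta)$ with $0<\delta<r$. As $\delta\downarrow0$, the shrinkings increase to the whole model.

**Lemma 2.1.** *Let $P$ be a shrinking of a model $Q$. There is a finitely compact model $Q_1\subset Q$ such that $P$ lies in a shrinking of $Q_1$.*

*Proof.* Write $Q=T(r,\varphi)$ and $P=T(r-\delta,\varphi+\delta)$. By (Br), choose $\varphi_1=\max_l c_l\log|h_l|$ with $|\varphi_1-\varphi-\delta/2|<\delta/4$ on $\overline B(r)$. Put $Q_1=T(r,\varphi_1)$. Then $Q_1\subset Q$ and $P\subset T(r-\delta/4,\varphi_1+\delta/4)$.

On $Q_1$, the map $y$ takes values in a ball, $\tau$ takes values in a half-plane, and each $h_l(y)e^{i\tau/c_l}$ takes values in the unit disc. These targets are finitely compact, and holomorphic maps do not increase the Carathéodory distance. Hence on each Carathéodory ball of $Q_1$ the function $|\tau|$ is bounded, while $r-|y|$ and $\operatorname{Im}\tau-\varphi_1(y)$ have positive lower bounds. ∎

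## 3. A non-Runge embedding

Part (b) of the next lemma is a variant of [BF, Lemma 3.1].

**Lemma 3.1.** *Let $a\in\mathbb C^m$, let $V\subset\mathbb C^m$ be open and nonempty, and let $r>0$. There is a holomorphic map $\chi=(s,g):\mathbb C^m\to\mathbb C\times\mathbb C^{m-1}$ such that, with $\psi=(e^{-is},g)$:*

* *(a) $\psi$ is injective and its image is Runge in $Z$;*
* *(b) $\psi(a)\in\widehat{\psi(K)}$ for some compact $K\subset V$;*
* *(c) $\chi$ is injective and is a locally uniform limit of automorphisms of $\mathbb C^m$;*
* *(d) on $\overline B(r)$, the function $s$ is a uniform limit of polynomials in $(e^{is},g)$.*

*Proof.* Let $\Omega=\psi_0(\mathbb C^m)$. There is a compact set $L=\psi_0(K_0)$ on which $1/w$ is not a uniform limit of polynomials. Otherwise all polynomials in $w,1/w,z$, and hence all of $\mathcal O(\Omega)$, could be approximated on $\Omega$ by polynomials, contrary to (W).

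The set $\widehat L\cap\Omega$ is not compact. If it were, it would be open and closed in $\widehat L$. The function equal to $1/w$ near it and to $0$ near the rest of $\widehat L$ would then be holomorphic near $\widehat L$. The Oka–Weil theorem would contradict the choice of $L$. Therefore the closed set $\psi_0^{-1}(\widehat L)$ is unbounded.

Fix $y_0\in V\setminus\{a\}$. For $a'\in\psi_0^{-1}(\widehat L)\setminus\{0\}$, choose a complex affine similarity $\Phi$ with $\Phi(y_0)=0$ and $\Phi(a)=a'$. Its ratio is $|a'|/|a-y_0|$. Thus $K=\Phi^{-1}(K_0)$ lies in $V$ if $|a'|$ is large. The map $\psi_0\circ\Phi$ then satisfies (a) and (b).

Let $\psi$ be $\psi_0\circ\Phi$ followed by the linear map
$$(w,z_1,z_2,\dots)\longmapsto(w,\ w+\nu z_1,\ z_2,\dots),\qquad \nu>0.$$
This linear map is an automorphism of both $\mathbb C^m$ and $Z$, so (a) and (b) persist. For small $\nu$ we have $|z_1/w-1|\le1/2$ on $\psi(\overline B(r))$. The first component of $\psi$ has no zeros, so we can write $\psi=(e^{-is},g)$ with $s$ entire.

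On $\psi(\overline B(r))$ the series
$$w=z_1\sum_{l\ge0}(1-z_1/w)^l$$
converges uniformly. Hence every function in $\mathcal O(Z)$ is a uniform limit there of polynomials in $(1/w,z)$. By (a), so is $s\circ\psi^{-1}$. This proves (d).

Finally, $\psi=e\circ\chi$ with $e(\sigma,z)=(e^{-i\sigma},z)$. So $\chi$ is injective, and $e$ maps $\chi(\mathbb C^m)$ biholomorphically onto $\psi(\mathbb C^m)$. By (a), the entire functions $h\circ e$ with $h\in\mathcal O(Z)$ are dense in $\mathcal O(\chi(\mathbb C^m))$. Now (AL) gives (c). ∎

## 4. The inductive step

**Proposition 4.1.** *Let $P$ be a shrinking of a model $Q$. Let $C\subset P$ be compact, $V\subset P$ open and nonempty, $a\in P$, and $0<\varepsilon<1$. There are a finitely compact model $Q'$ and injective holomorphic maps*
$$\iota:P\to Q',\qquad\Theta:Q'\to Q$$
*such that:*

* *(i) $\iota$ is $\mathbb R$-equivariant, and $\iota(P)$ lies in a shrinking of $Q'$;*
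* *(ii) $|\Theta\circ\iota-\mathrm{id}|<\varepsilon$ on $C$;*
* *(iii) $|h(\iota(a))|\le\sup_{\iota(V)}|h|$ for every invariant holomorphic function $h$ on any model containing $\iota(P)$.*

*Proof.* By Lemma 2.1, it suffices to find a model $Q'$ with these properties that is not necessarily finitely compact. Write
$$Q=T(r,\varphi),\qquad P=T(r-4\eta,\varphi+4\eta).$$
After an imaginary translation of $\tau$, we may assume $\varphi\ge0$ on $\overline B(r)$. Let $\varphi_{\max}$ be its maximum there. Fix $0<d<\min(\eta/2,\varepsilon/4)$ such that
$$|\varphi(y)-\varphi(y')|<\eta\quad\text{for }y,y'\in\overline B(r)\text{ with }|y-y'|\le d.\tag{1}$$

In Steps 1 and 2 we fix auxiliary objects. None of them depends on the large parameter $M$ introduced in Step 3.

**Step 1. A projective map.** Put
$$E=\{(\tau,y):|y|\le r-\eta,\ \operatorname{Im}\tau\ge\varphi(y)+\eta\},\qquad
\Pi(\tau,y)=\frac{(\tau,y)}{1-i\theta\tau},$$
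where $\theta>0$. The map $\Pi$ is a projective transformation, so it is injective on $\{\tau\ne-i/\theta\}$.

We claim that $\Pi(E)\subset Q$ for small $\theta$. For $(\tau,y)\in E$, put $\lambda=(1-i\theta\tau)^{-1}$. Then $|\lambda|\le1$, and direct computation gives
$$\operatorname{Im}(\lambda\tau)=|\lambda|^2\operatorname{Im}\tau+\frac{|1-\lambda|^2}{\theta}.\tag{2}$$
By uniform continuity there is $\kappa_0\in(0,1)$, independent of $\theta$, such that
$$|\lambda|^2(\varphi(y)+\eta)>\varphi(\lambda y)\quad\text{if } |y|\le r-\eta,\ |\lambda|\le1,\ |1-\lambda|\le\kappa_0.$$
Choose $\theta$ with $\kappa_0^2/\theta>\varphi_{\max}$. If $|1-\lambda|\le\kappa_0$, the first term in (2) exceeds $\varphi(\lambda y)$. Otherwise the second term does. Both terms are nonnegative, so the claim follows.

Fix such a $\theta$, small enough that also
$$|\Pi-\mathrm{id}|<\varepsilon/2\quad\text{on the closed }1\text{-neighborhood of }C.\tag{3}$$
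As $|\tau|\to\infty$ with $y$ bounded, $\Pi(\tau,y)$ tends to $(i/\theta,0)$. This point lies in $Q$, since $1/\theta>\varphi_{\max}$.

**Step 2. Auxiliary maps.** Apply Lemma 3.1 to $r$ and to the projections of $a$ and $V$ to $\mathbb C^m$. This gives $\chi=(s,g)$ and $\psi=(e^{-is},g)$. Choose $r'>1$ and $A>0$ with
$$\psi(\overline B(r))\subset B(r'-1),\qquad\operatorname{Im}s>-A\ \text{ on }\overline B(r).$$
Set
$$W=\{(\sigma,z)\in\mathbb C\times\mathbb C^{m-1}:\ \operatorname{Im}\sigma>-A,\ |z|<r'\}.$$

*The map $f$.* If automorphisms converge locally uniformly to the injective map $\chi$, their inverses converge locally uniformly to $\chi^{-1}$ on $\chi(\mathbb C^m)$. So Lemma 3.1(c) gives an automorphism $\alpha$ with $|\alpha\circ\chi-\mathrm{id}|<d$ on $\overline B(r)$. Put
$$f(\sigma,z)=\alpha\Big(\frac{\sigma}{1-i\theta'\sigma},\,z\Big),\qquad 0<\theta'<\frac1{2A}.$$
The map $f:W\to\mathbb C^m$ is holomorphic, injective and bounded. Fix $\theta'$ so small that $|f\circ\chi-\mathrm{id}|<d$ on $\overline B(r)$.

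Let $R=\sup_W|f|$. By the last observation of Step 1, there is $\Lambda>1/\theta$ such that
$$\Pi(E\cup E_\infty)\subset Q,\qquad\text{where } E_\infty=\{|\tau|\ge\Lambda,\ |y|\le R\}.\tag{4}$$
The set $E\cup E_\infty$ does not meet $\{\tau=-i/\theta\}$.

*The function $b$.* Consider the entire function
$$\beta(u)=i(\Lambda+1)\Big(1-\frac{e^{iu}-1}{iu}\Big).$$
It is bounded on every half-plane $\{\operatorname{Im}u>\text{const}\}$, so $\beta'$ is bounded on $\{|\operatorname{Im}u|\le1\}$. Also $\beta(0)=0$ and $\beta(2\pi k)=i(\Lambda+1)$ for $k\in\mathbb Z\setminus\{0\}$. Hence there is $\kappa_1>0$ such that
$$|\beta(u)|<d,\qquad\operatorname{Im}\beta(2\pi k+u)>\Lambda\qquad(|u|\le2\kappa_1,\ k\in\mathbb Z\setminus\{0\}).$$
By Lemma 3.1(d), choose a polynomial $p$ with $|s-p(e^{is},g)|<\kappa_1$ on $\overline B(r)$. Define
$$b(\sigma,z)=\beta\big(\sigma-p(e^{i\sigma},z)\big).$$
Since $p(e^{i\sigma},z)$ is bounded on $W$, so is $b$. Put
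$$N=\Lambda+\sup_W|b|.$$

The function $p(e^{i\sigma},z)$ is $2\pi$-periodic in $\sigma$. By compactness of $\overline B(r)$, there is therefore $\kappa>0$ with the following property. For $y\in\overline B(r)$, $|\zeta|\le\kappa$ and $k\in\mathbb Z$, the point $x=(s(y)+2\pi k+\zeta,\ g(y))$ lies in $W$, and
$$|f(x)-y|<d\ \text{ and }\ |b(x)|<d\qquad\text{if }k=0,\tag{5}$$
$$\operatorname{Im}b(x)>\Lambda\qquad\text{if }k\ne0.\tag{6}$$

*The function $U$.* By (H) and Lemma 3.1(a), there is a smooth psh exhaustion $v$ of $Z$ that is negative on $\psi(\overline B(r-4\eta))$ and positive outside $\psi(B(r-3\eta))$. Being an exhaustion, it has a positive lower bound outside $\psi(B(r-3\eta))$. After multiplying $v$ by a constant, we may assume $v>N+\varphi_{\max}$ there.

Set $U=\max(\varphi\circ\psi^{-1},v)$ on $\psi(B(r))$, and $U=v$ on $Z\setminus\psi(\overline B(r-3\eta))$. The definitions agree on the overlap. So $U$ is continuous and psh on $Z$, and
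$$\begin{aligned}
U\circ\psi&=\varphi&&\text{on }\overline B(r-4\eta),\\
U\circ\psi&\ge\varphi&&\text{on }B(r-3\eta),\\
U&>N&&\text{on }Z\setminus\psi(B(r-3\eta)).
\end{aligned}\tag{7}$$

**Step 3. The model $Q'$ and the map $\iota$.** Let $M>0$ be large. On $B(r'+1)$ define
$$\varphi'(w,z)=\begin{cases}\max\{M\log|w|+U(w,z)+3\eta,\ -MA\},&|w|>e^{-A-1},\\ -MA,&|w|\le e^{-A-1}.\end{cases}$$
On the compact set $\{|w|=e^{-A-1},\ |z|\le r'+1\}$, the first entry of the maximum equals $-MA-M+U+3\eta$. This is less than $-MA$ for large $M$. Thus $\varphi'$ is constant near the interface, and so it is continuous and psh. Put
$$Q'=T(r',\varphi'),\qquad\iota(\tau,y)=\big(\tau+Ms(y),\ \psi(y)\big).$$

The map $\iota$ is injective and equivariant. For $(\tau,y)\in P$ we have $\log|e^{-is(y)}|=\operatorname{Im}s(y)>-A$. By (7),
$$\varphi'(\psi(y))=M\operatorname{Im}s(y)+\varphi(y)+3\eta<\operatorname{Im}(\tau+Ms(y))-\eta.$$
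Also $|\psi(y)|<r'-1$. This proves (i).

An invariant holomorphic function on a model is independent of the first coordinate. It is therefore a holomorphic function on a ball, and hence a locally uniform limit of polynomials. So (iii) follows from Lemma 3.1(b).

**Step 4. The map $\Theta$.** For $(\tau',w,z)\in Q'$ put
$$\sigma=\tau'/M,\qquad q=we^{i\sigma}.$$
Since $\varphi'\ge-MA$, we have $(\sigma,z)\in W$. Define $H=(H_1,H_2):Q'\to\mathbb C\times\mathbb C^m$ by
$$H_1=iM(1-q)+b(\sigma,z),\qquad H_2=f(\sigma,z).$$
This map is injective: $H_2$ determines $(\sigma,z)$, and then $H_1$ determines $w$.

*Claim. For all sufficiently large $M$, we have $H(Q')\subset E\cup E_\infty$.*

Since $|H_2|\le R$, we only need to consider points with $|H_1|<\Lambda$. At such a point,
$$M|1-q|\le N.\tag{8}$$
Assume $M>2N$, so that $|1-q|<1/2$. If $|w|\le e^{-A-1}$, then $|q|\le e^{-1}$, which is impossible. Thus $|w|>e^{-A-1}$.

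Using the principal logarithm, write $q=e^{i\zeta}$ with $|\zeta|\le2N/M$. For $M$ large, depending only on $N,\kappa,d$, we have
$$|\zeta|\le\kappa,\qquad|iM(1-q)-M\zeta|<d.$$
The inequality defining $Q'$ gives
$$M\operatorname{Im}\zeta=-M\log|q|=\operatorname{Im}\tau'-M\log|w|>U(w,z)+3\eta.$$
Consequently,
$$\operatorname{Im}\big(iM(1-q)\big)>U(w,z)+3\eta-d.\tag{9}$$

By (8) and (9), $U(w,z)<N$. So (7) shows that $(w,z)=\psi(y)$ for some $y\in B(r-3\eta)$, and that $U(w,z)\ge\varphi(y)\ge0$. Since $e^{i\zeta}=q=e^{i(\sigma-s(y))}$, there is $k\in\mathbb Z$ with
$$(\sigma,z)=(s(y)+2\pi k+\zeta,\ g(y)).$$

If $k\neq0$, then (6) and (9) give $\operatorname{Im}H_1>\Lambda$, a contradiction. So $k=0$. By (5), $|H_2-y|<d$, and hence $|H_2|<r-\eta$. By (9), (5) and (1),
$$\operatorname{Im}H_1>\varphi(y)+3\eta-2d>\varphi(y)+2\eta>\varphi(H_2)+\eta.$$
Thus the image point lies in $E$. This proves the claim.

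By the claim and (4), $\Theta=\Pi\circ H$ is an injective holomorphic map $Q'\to Q$.

It remains to prove (ii). At the point $\iota(\tau,y)$ we have $\sigma=s(y)+\tau/M$, $z=g(y)$ and $q=e^{i\tau/M}$. As $M\to\infty$, the function $iM(1-e^{i\tau/M})$ tends to $\tau$ uniformly on $C$. Applying (5) with $\zeta=\tau/M$, we obtain
$$|H\circ\iota-\mathrm{id}|\le2d+o(1)<\varepsilon/2\quad\text{on }C$$
for large $M$. Together with (3), this gives (ii). ∎

## 5. Proof of Theorem A

### The construction

Let $F_0$ be a biholomorphism from $\{\operatorname{Im}\tau>|y|^2\}$ onto $\mathbb B^n$, and put $L_0=\varrho\overline{\mathbb B^n}$. For large $r$, the compact set $F_0^{-1}(L_0)$ lies in a shrinking of $T(r,|y|^2)$. By Lemma 2.1 there is a finitely compact model $Q_0\subset T(r,|y|^2)$ with a shrinking $P_0$ that contains $F_0^{-1}(L_0)$.

Fix a dense sequence $(a_k)$ in $P_0$, a point $x_0\in P_0$, and a decreasing basis $(V_k)$ of open neighborhoods of $x_0$ in $P_0$.

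We construct inductively:

* finitely compact models $Q_k$ with shrinkings $P_k$;
* equivariant open embeddings $P_0\subset P_1\subset\cdots$, which we treat as inclusions;
* injective holomorphic maps $F_k:Q_k\to\mathbb B^n$ with decreasing images $D_k=F_k(Q_k)$;
* compact sets $L_k\subset F_k(P_k)$ containing $0$.

Whenever a set $P_j$ is constructed, we fix an exhaustion $(K_{j,l})_{l\ge0}$ of it by compact sets.

Suppose these objects are given up to index $k$. Choose a compact set $C_k\subset P_k$ whose interior contains $F_k^{-1}(L_k)$, the sets $K_{0,k},\dots,K_{k,k}$, and $C_{k-1}$ if $k\ge1$. Choose $\varepsilon_k>0$, with $\varepsilon_k<\varepsilon_{k-1}/2$ if $k\ge1$, such that every continuous map $G:C_k\to\mathbb C^n$ satisfies
$$\sup_{C_k}|G-F_k|\le2\varepsilon_k\quad\Longrightarrow\quad L_k\subset G(C_k)\subset D_k.\tag{10}$$
The second inclusion holds for small $\varepsilon_k$ by compactness. For the first, take $\varepsilon_k$ so small that the closed ball of radius $2\varepsilon_k$ about each $p\in L_k$ lies in $F_k(C_k)$. Brouwer's fixed point theorem, applied on this ball to $x\mapsto p+x-G(F_k^{-1}(x))$, then gives $p\in G(C_k)$.

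Apply Proposition 4.1 to $Q_k,P_k,C_k,V_k,a_k$. We obtain a model $Q_{k+1}$ and maps $\iota_k,\Theta_k$. Put $F_{k+1}=F_k\circ\Theta_k$, so that $D_{k+1}\subset D_k$. If the tolerance in the proposition is small enough, then
$$|F_{k+1}\circ\iota_k-F_k|<\varepsilon_k\quad\text{on }C_k.\tag{11}$$
By (10), $0\in D_{k+1}$. Let $L_{k+1}$ be the closed Carathéodory ball of $D_{k+1}$ with center $0$ and radius $k+1$. It is compact. Choose a shrinking $P_{k+1}$ of $Q_{k+1}$ that contains both $\iota_k(P_k)$ and $F_{k+1}^{-1}(L_{k+1})$, and identify $P_k$ with $\iota_k(P_k)$. This completes the induction.

### The limit domain

The direct limit $X=\bigcup_kP_k$ is a connected complex manifold with an $\mathbb R$-action. This action is proper, because each compact subset of $X$ lies in one of the invariant open sets $P_k$.

The interiors of the $C_k$ exhaust $X$. By (11), the maps $F_k$ converge locally uniformly to a holomorphic map $F:X\to\mathbb C^n$, and $|F-F_k|\le2\varepsilon_k$ on $C_k$. Put $D=F(X)$. Since the $C_k$ increase and the $D_k$ decrease, (10) gives
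$$L_k\subset D\subset D_k\qquad\text{for all }k.\tag{12}$$
In particular, $\varrho\mathbb B^n\subset D\subset\mathbb B^n$.

As $D$ has interior points, the Jacobian determinant of $F$ is not identically zero. By Hurwitz's theorem, a locally uniform limit of equidimensional injective holomorphic maps is either injective or has identically vanishing Jacobian. Applying this on each $P_k$ shows that $F:X\to D$ is biholomorphic. We transport the action to $D$.

### Verification

*Property 1.* The domain $D$ is an increasing union of the pseudoconvex domains $F(P_k)$. By the Behnke–Stein theorem it is a domain of holomorphy. An increasing union of open cells is an open cell [Bro], so $D$ is homeomorphic to $\mathbb R^{2n}$.

By (12), $c_D\ge c_{D_k}$ on $D\times D$. For $k\ge1$, the closed $c_D$-ball of radius $k$ about $0$ therefore lies in the compact set $L_k\subset D$. Thus $D$ is finitely compact.

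*Property 2.* Let $h\in\mathcal O(X)$ be invariant. Proposition 4.1(iii), applied on $P_{k+1}$, gives
$$|h(a_k)|\le\sup_{V_k}|h|.$$
The right side tends to $|h(x_0)|$, and each point of $P_0$ is the limit of a subsequence of $(a_k)$. Hence $|h|\le|h(x_0)|$ on $P_0$. By the maximum principle and the identity theorem, $h$ is constant.

*Property 3.* After rescaling time we may assume $\Gamma=\mathbb Z$. Suppose that $D/\mathbb Z$ is Stein. The covering $D\to D/\mathbb Z$ is given by a $\mathbb Z$-valued cocycle. This cocycle splits holomorphically because $H^1(D/\mathbb Z,\mathcal O)=0$. So there is $u_0\in\mathcal O(D)$ with $u_0(1\cdot x)=u_0(x)+1$. The function
$$u(x)=\int_0^1\big(u_0(t\cdot x)-t\big)\,dt$$
then satisfies $u(t\cdot x)=u(x)+t$ for all real $t$.

Let $h\in\mathcal O(D)$ be $\mathbb Z$-invariant. Its Fourier series $h=\sum_{l\in\mathbb Z}h_l$, where
$$h_l(x)=\int_0^1e^{-2\pi ilt}h(t\cdot x)\,dt,$$
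converges locally uniformly. Each function $h_le^{-2\pi ilu}$ is $\mathbb R$-invariant, hence constant by Property 2. It follows that $dh\wedge du=0$.

Since $du$ vanishes nowhere, the differentials of holomorphic functions on $D/\mathbb Z$ span a space of dimension at most one at every point. This is impossible on a Stein manifold of dimension $n\ge3$. Theorem A is proved. ∎

## 6. Proofs of Theorem B and Corollary C

In the proof of Theorem B we put $k=n-1$. We use two further published results.

**(G)** [HI], [CIT], [IST]. Let $\mathbb R^k$ act on a Stein manifold $D$ that admits the Bergman metric, for example a bounded domain of holomorphy. Then $D$ is an invariant domain in a Hausdorff complex manifold $D^*$ on which the action extends to a holomorphic $\mathbb C^k$-action. Moreover, for each $x\in D^*$ the set
$$\Sigma(x)=\{\zeta\in\mathbb C^k:\zeta\cdot x\in D\}$$
is nonempty and connected.

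**(K)** Kiselman's minimum principle [Ki]. Let $\Delta$ be a disc. Let $\Omega\subset\mathbb C^k\times\Delta$ be pseudoconvex and invariant under $\mathbb R^k$-translations, with nonempty connected fibers over $\Delta$. The fiberwise infimum of an invariant psh function on $\Omega$ is subharmonic on $\Delta$ or identically $-\infty$.

**Step 1. The $\mathbb C^k$-action is free.** The tube $\Sigma(x)$ is Stein, since it is isomorphic to the closed submanifold $\{(\zeta,p):p=\zeta\cdot x\}$ of $\mathbb C^k\times D$. By Bochner's tube theorem it is convex.

Suppose that $\xi+i\xi'$ fixes $x\in D$, where $\xi,\xi'\in\mathbb R^k$. Then $\Sigma(x)$ contains $\mathbb Z(\xi+i\xi')$, and hence it contains $\mathbb C\xi'$. By Liouville's theorem, $\mathbb C\xi'$ fixes $x$. A proper $\mathbb R^k$-action is free, so $\xi'=0$ and then $\xi=0$.

**Step 2. Meromorphic eigenfunctions.** Let $J_t(x)$ be the complex Jacobian determinant of $x\mapsto t\cdot x$. For compact $K\subset D$, Fubini's theorem and properness give
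$$\int_{\mathbb R^k}\int_K|J_t|^2\,dV\,dt=\int_{\mathbb R^k}\operatorname{vol}(t\cdot K)\,dt\le\operatorname{vol}(D)\cdot\operatorname{meas}\{t:t\cdot K\cap K\ne\emptyset\}<\infty.$$
By the mean value inequality, $\int\sup_K|J_t|^2\,dt<\infty$ for every compact $K$. So for bounded $f\in\mathcal O(D)$ the function
$$I_f(\lambda,x)=\int_{\mathbb R^k}e^{-i\langle\lambda,t\rangle}f(t\cdot x)J_t(x)^2\,dt$$
is holomorphic in $x$ and continuous in $\lambda\in\mathbb R^k$. The chain rule gives
$$I_f(\lambda,t\cdot x)\,J_t(x)^2=e^{i\langle\lambda,t\rangle}I_f(\lambda,x).$$

By uniqueness of Fourier transforms, the open set $\{\lambda:I_1(\lambda,\cdot)\not\equiv0\}$ is nonempty. Choose $\lambda_0$ and $\epsilon>0$ so that it contains $\lambda_0$ and all $\lambda_0+\epsilon e_j$, where $e_1,\dots,e_k$ is the standard basis. The meromorphic functions
$$\mu_j=I_1(\lambda_0+\epsilon e_j,\cdot)/I_1(\lambda_0,\cdot)$$
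satisfy $\mu_j(t\cdot x)=e^{i\epsilon t_j}\mu_j(x)$.

We claim that there is also a nonconstant invariant meromorphic function $\rho$ on $D$. Suppose not. Since $k<n$, there is a nonconstant holomorphic disc $\gamma$ in $D$ along which $I_1(\lambda_0,\cdot)$ has no zeros and all $\mu_j$ are nonzero constants. For $\lambda=\lambda_0+\epsilon\alpha/l$, with $\alpha\in\mathbb Z^k$ and $l$ a positive integer, the function
$$\big(I_f(\lambda,\cdot)/I_1(\lambda_0,\cdot)\big)^l\prod_j\mu_j^{-\alpha_j}$$
is invariant, hence constant. Thus $I_f(\lambda,\cdot)/I_1(\lambda_0,\cdot)$ is constant along $\gamma$ for a dense set of $\lambda$, and so for all $\lambda$. Fourier uniqueness, evaluated at $t=0$, shows that $f/I_1(\lambda_0,\cdot)$ is constant along $\gamma$. Taking for $f$ the constant $1$ and the coordinate functions, we find that $\gamma$ is constant. This contradiction proves the claim.

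The indeterminacy sets of $\rho$ and the $\mu_j$ are invariant analytic sets of dimension at most $n-2$. An invariant analytic set containing $x$ contains $\Sigma(x)\cdot x$, which has dimension $n-1$. So these sets are empty, and $\rho,\mu_j$ are holomorphic maps $D\to\mathbb P^1$. By the identity theorem on $\Sigma(x)$,
$$\rho(\zeta\cdot x)=\rho(x),\qquad\mu_j(\zeta\cdot x)=e^{i\epsilon\zeta_j}\mu_j(x)\qquad(x\in D,\ \zeta\in\Sigma(x)).\tag{13}$$

**Step 3. The $\mathbb C^k$-action is proper.** Let $x_\nu\to x$ and $y_\nu=\zeta^\nu\cdot x_\nu\to y$ in $D^*$. We must find a convergent subsequence of $(\zeta^\nu)$. After translating, we may assume $x,y\in D$. Take small discs $\Delta_1,\Delta_2\subset D$ through $x$ and $y$, transverse to the orbits. After changing $\zeta^\nu$ by a null sequence, we may assume $x_\nu\in\Delta_1$ and $y_\nu\in\Delta_2$.

The map $\rho$ is nonconstant on both discs, and $\rho(x_\nu)=\rho(y_\nu)$. In suitable local coordinates $u_1,u_2$ on the discs, this equation reads $u_1^{d_1}=u_2^{d_2}$. Its solution set is a finite union of parametrized branches. After passing to a subsequence, there are therefore nonconstant holomorphic maps $p_l:\Delta\to\Delta_l$ on a disc about $0$, and points $\omega_\nu\to0$, such that
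$$\rho\circ p_1=\rho\circ p_2,\qquad x_\nu=p_1(\omega_\nu),\qquad y_\nu=p_2(\omega_\nu).$$
Shrink $\Delta$ so that the $\mu_j\circ p_l$ have no zeros or poles on $\Delta^*=\Delta\setminus\{0\}$, and so that $\rho|_{\Delta_2}$ is locally injective at all points of $p_2(\Delta^*)$.

If $\omega_\nu=0$ infinitely often, freeness gives a constant subsequence of $(\zeta^\nu)$. Otherwise fix $\nu$ with $\omega_\nu\in\Delta^*$. By transversality, there is a holomorphic germ $\zeta(\omega)$ at $\omega_\nu$ with $\zeta(\omega_\nu)=\zeta^\nu$ and $\zeta(\omega)\cdot p_1(\omega)\in\Delta_2$. Local injectivity of $\rho|_{\Delta_2}$ and (13) give
$$\zeta(\omega)\cdot p_1(\omega)=p_2(\omega),\qquad e^{i\epsilon\zeta_j(\omega)}=\frac{\mu_j(p_2(\omega))}{\mu_j(p_1(\omega))}.$$

By the second identity, $\zeta$ continues analytically along every path in $\Delta^*$. The first identity persists under continuation, so freeness makes $\zeta$ single valued. A meromorphic function on $\Delta$ with a single-valued logarithm on $\Delta^*$ has neither a zero nor a pole at $0$. Hence $\zeta$ extends holomorphically over $0$. By freeness, $\zeta^\nu=\zeta(\omega_\nu)$ for all large $\nu$, and this sequence converges.

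Thus $\pi:D^*\to S=D^*/\mathbb C^k$ is a holomorphic principal $\mathbb C^k$-bundle over a connected Riemann surface.

**Step 4. $S$ is not compact.** Suppose that it is. By Hodge theory, $H^1(S,\mathbb R)\to H^1(S,\mathcal O)$ is onto. So the bundle has a flat structure whose transition maps are translations by constants in $\mathbb R^k$. The imaginary parts of the fiber coordinates glue to a map $v:D^*\to\mathbb R^k$.

By Step 1, each set $O_p=v(D\cap\pi^{-1}(p))$ is nonempty, open and convex. The part of $D$ over a coordinate disc in $S$ is Stein. By (K), for each linear form $\ell$ on $\mathbb R^k$, the function $p\mapsto\inf_{O_p}\ell$ is subharmonic or identically $-\infty$. Since $S$ is compact, this function is constant. An open convex set is determined by these infima, so $O_p$ is independent of $p$.

Consequently $D$ contains a whole leaf of the flat structure. This leaf is a connected Galois covering $\widetilde S\to S$ with abelian deck group. Some coordinate function of $\mathbb C^n$ restricts to a nonconstant bounded holomorphic function $h$ on $\widetilde S$.

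This contradicts the classical Liouville property of abelian coverings, whose proof we recall. Let $g$ be a deck transformation, and put $\delta=h\circ g-h$. Choose deck transformations $g_\nu$, and points $p_\nu$ in a fixed compact set, with $|\delta(g_\nu p_\nu)|\to\sup|\delta|$. Along a subsequence, $p_\nu$ converges and $h\circ g_\nu$ converges locally uniformly to a bounded function $h_\infty$. Since the deck group is abelian,
$$h_\infty\circ g-h_\infty=\lim_\nu\delta\circ g_\nu.$$
This function attains its maximum modulus $\sup|\delta|$, so it is constant. Iterating $g$ and using the boundedness of $h_\infty$ shows that the constant is zero. Thus $\delta=0$ for every $g$. So $h$ descends to the compact surface $S$ and is constant.

**Step 5. Conclusion.** The noncompact Riemann surface $S$ is Stein, so $H^1(S,\mathcal O)=0$ and $D^*\cong\mathbb C^k\times S$ equivariantly. The quotient $D/\mathbb Z^k$ is a domain in the Stein manifold $(\mathbb C^*)^k\times S$. It is locally Stein there, because its full preimage under the covering $\mathbb C^k\times S\to(\mathbb C^*)^k\times S$ is the Stein domain $D$. By the Docquier–Grauert theorem [DG], $D/\mathbb Z^k$ is Stein.

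The map $D\to S$ is a surjective submersion with connected fibers, so it is onto on fundamental groups. If $D$ is simply connected, then $S$ is a disc or $\mathbb C$, and $(\mathbb C^*)^k\times S\subset\mathbb C^n$. This proves Theorem B. ∎

**Proof of Corollary C.** For $k=n-1$, apply Theorem B. For $k\le n-2$, let $D'\subset\mathbb C^{n-k+1}$ be given by Theorem A, and put $D=D'\times(\mathbb B^1)^{k-1}$. Let the remaining $k-1$ copies of $\mathbb R$ act on the disc factors by parabolic one-parameter groups. Then $D$ is a contractible bounded domain of holomorphy with a proper $\mathbb R^k$-action. The quotient $D/\mathbb Z^k$ contains $D'/\mathbb Z$ as a closed complex submanifold, so it is not Stein. ∎
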